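\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}
\title{Cycle groups for Artin stacks via specialization}
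\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We give a short proof of Kresch's theorem \cite[Theorem 2.1.12]{K} on the
Chow groups $A_*$ of Artin stacks of finite type over a field.
The proof yields more than the original statement.
Three parts of that statement assume a stratification by quotient stacks:
homotopy invariance for vector bundle stacks, Gysin maps for l.c.i.\
morphisms, and the intersection product on a smooth stack.
We prove all three, for the same groups, without this assumption.

Kresch's groups extend the rational theory of Gillet and Vistoli \cite{G,V}
and the equivariant theory of Totaro and Edidin--Graham \cite{T,EG}.
The hard part of his theorem is homotopy invariance.
For vector bundles he obtains it from explicit rational equivalences on
projective completions \cite[\S3]{K}.
For the vector bundle stacks of \cite{BF} he proves it over suitable
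quotient stacks and assembles the strata with the five lemma.
This requires a first higher Chow group for stacks, which is defined using
toric compactifications and compared with the Gersten complex, and a longer
excision sequence \cite[\S\S4.5, 5]{K}.
Later work with these groups, such as \cite{M,BS,CI}, relies on his result
and inherits its hypothesis.
The one other approach we know is that of Khan \cite{Kh}.
He defines Chow homology through the six operations on motivic spectra, and
identifies it with $A_*$ when the field is perfect and the stabilizers are
affine.

We use neither higher Chow groups nor stratifications.
Pullback to a vector bundle stack is bijective as soon as it has a left
inverse compatible with flat base change (section \ref{criterion}), and
specialization supplies such left inverses.
For a vector bundle, we specialize a cycle to its normal cone along the zero
section. The result is a cycle in a vector bundle, and so is already a class
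on the base (section \ref{bundles}).
A vector bundle stack on $X$ is locally given by a map of bundles
$d\colon F\to E$.
We blow up $X\times\A^1$ along the locus in $X\times\{0\}$ where $\ker d$ is
largest, and divide $d$ by the equation of the exceptional divisor.
The special fiber has two pieces.
Over one the new stack is covered by a vector bundle, and over the other the
kernel is smaller, so induction applies (section \ref{stacks}).
Two further simplifications are that excision is read off from a presentation
of $A_*$ (section \ref{excision}), and that the identities among Chern classes
are imported from schemes all at once (section \ref{chern}).

The degeneration in section \ref{stacks} is modeled on MacPherson's graph
construction \cite[\S18.1]{F}. Blowing up Fitting ideals to simplify a complex
is also the method of Hu and Li \cite{HL}.
Several auxiliary steps are Kresch's, and are reproved here:
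Corollary \ref{twosurj}, Lemma \ref{extend}, formula (\ref{taut}), the
groupoid defining the deformation space, and in essence sections \ref{bound}
and \ref{compare}.
Section \ref{divisors} follows \cite{K2}.
The universal property of the deformation space is a classical form of the
one in \cite{HKR}, and its behavior under smooth maps appears in \cite{AP}.
The formal arguments for Gysin maps are adapted from
\cite[\S6.5 and Chapter 17]{F}, and generating Chow groups by decomposing the
diagonal is a device from \cite{ES}.

\section{Definition and basic properties}

\subsection{The groups and the theorem}

\begin{conv}
We fix a field $k$.
A stack is an algebraic stack in the sense of \cite{LMB}, of finite type over
$k$.
A morphism $T\to X$ is projective if $T$ embeds as a closed substack of
${\mathbf P}(\cE)$ for a coherent sheaf $\cE$ on $X$.
Projective morphisms are stable under composition, base change and disjoint
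union, and morphisms between projective $X$-stacks are projective.
Ranks, relative dimensions and codimensions are taken to be constant; locally
constant ones are handled one connected component at a time.
As in \cite[\S6.1]{K}, an l.c.i.\ morphism is understood to be representable
and locally separated (its diagonal is an immersion).
Examples are regular local immersions, diagonals of smooth stacks, and
sections of smooth morphisms.
Subscripts denote base change, and pullbacks of bundles are often left out of
the notation. We write $P(E)$ for the bundle of lines in $E$.
\end{conv}

The na\"\i{}ve Chow group $A^\circ_jX$ is the free abelian group on the
$j$-dimensional integral closed substacks of $X$, modulo divisors of rational
functions on those of dimension $j+1$.
We take for granted the following material from \cite[Chapter 1]{F}, which
carries over because an equality of cycles can be checked on an atlas.
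There are flat pullbacks, projective pushforwards and exterior products, with
the usual compatibilities.
For closed substacks $Z$, $X_1$, $X_2$ of $X$ such that $X_1$ and $X_2$ cover
$X$, there are exact sequences
\begin{gather}
A^\circ_*Z\to A^\circ_*X\to A^\circ_*(X\setminus Z)\to0,\label{exc}\\
A^\circ_*(X_1\cap X_2)\to A^\circ_*X_1\oplus A^\circ_*X_2\to A^\circ_*X\to0.
\label{mv}
\end{gather}

\begin{defn}[{\cite[\S2.1]{K}}]
For $T$ connected, $\widehat A_jT=\varinjlim_E A^\circ_{j+\rk E}E$.
The limit is over vector bundles on $T$, and the transition maps are pullbacks
along surjections (see Corollary \ref{twosurj}).
For $p\colon S\to T$ projective and $S$ connected, put
$\widehat A^p_jS=\varinjlim_E A^\circ_{j+\rk E}(p^*E)$.
In the disconnected case one sums over components.
There are evident maps $\iota\colon\widehat A^p_jS\to\widehat A_jS$ and
$p_*\colon\widehat A^p_jS\to\widehat A_jT$.
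For $T$ projective over $X$, the subgroup $\widehat B_jT\subset\widehat A_jT$
is generated by the differences $p_{2*}\beta_2-p_{1*}\beta_1$, where
$p_1,p_2\colon S\to T$ are morphisms of projective $X$-stacks,
$\beta_i\in\widehat A^{p_i}_jS$, and $\iota\beta_1=\iota\beta_2$. Finally
$$A_jX=\varinjlim_T\widehat A_jT/\widehat B_jT,$$
where the projective $X$-stacks $T$ are ordered by open and closed immersions.
\end{defn}

Our goal is the following theorem. Its items are numbered as in
\cite[Theorem 2.1.12]{K}.

\begin{thm}
\label{main}
The groups $A_*$ have functorial flat pullbacks and projective pushforwards,
and there are natural maps $A^\circ_*X\to\widehat A_*X\to A_*X$.
For every smooth stack $X$, the group $A_*X$ is canonically a ring.
The following hold, and in the smooth case the isomorphisms
\textup{(i)--(iii)} respect products.
\begin{enumerate}
\item $A^\circ_*X\simeq A_*X$ if $X$ is an algebraic space.
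\item $A^\circ_*X\otimes\Q\simeq A_*X\otimes\Q$ if $X$ is Deligne--Mumford.
\item $\widehat A_*X\simeq A_*X$ if $X$ is the stack quotient of an algebraic
space by a linear algebraic group.
\item The sequence \textup{(\ref{exc})} is exact with $A_*$ in place of
$A^\circ_*$.
\item $A_jX=0$ for $j>\dim X$.
\item Pullback $A_jX\to A_{j+r}E$ to a vector bundle of rank $r$ is bijective.
\item For $E$ as in \textup{(vi)}, with $p\colon P(E)\to X$ and
$\zeta=c_1(\cO(1))$, each element of $A_jP(E)$ is uniquely of the form
$\sum_{i=0}^{r-1}\zeta^ip^*\alpha_i$ with $\alpha_i\in A_{j-r+1+i}X$.
\item Vector bundles have Segre and Chern classes, obeying the same universal
identities as on schemes.
\item Regular immersions and regular local immersions have refined Gysin maps.
These are functorial, and they commute with one another, with flat pullback
and with projective pushforward.
\item For every stack $X$, pullback $A_jX\to A_{j+r}B$ to a vector bundle stack
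of virtual rank $r$ is bijective.
\item Statement \textup{(ix)} holds for l.c.i.\ morphisms between arbitrary
stacks.
\end{enumerate}
\end{thm}

\subsection{Principal divisors}
\label{divisors}

Let $t$ be a regular function on $X$. For $V\subset X$ integral and closed, put
$t^![V]=\dv(t|_V)$ if $t|_V\ne0$, and $t^![V]=0$ otherwise.
This is a cycle on $\{t=0\}$.
On cycles, $t^!$ commutes with projective pushforward and flat pullback
\cite[Proposition 1.4 and Lemma 1.7.2]{F}.
We need the classical reciprocity law for the tame symbol \cite{Ka}:
for nonzero rational functions $t$ and $u$ on a normal variety,
\begin{equation}
\label{recip}
\sum_W\dv\bigl((t^{\ord_Wu}\,u^{-\ord_Wt})|_W\bigr)=0
\end{equation}
as a cycle of codimension two, where $W$ runs over the prime divisors.

\begin{lm}
The map $t^!$ passes to $A^\circ_*$. If $u$ is a second regular function, then
$t^!u^!=u^!t^!$ as maps $A^\circ_*X\to A^\circ_*\{t=u=0\}$.
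\end{lm}

\begin{proof}
Pushing forward from a normalization, we may work on a normal integral stack
on which $t$ and $u$ are nonzero, with $u$ rational for the first claim.
There (\ref{recip}) holds, since it holds on an atlas.
The terms with $\ord_Wt=0$ add up to $t^!\dv u$, and the others are rational
equivalences on $\{t=0\}$. This proves the first claim.
If $u$ is regular, the terms with $\ord_Wu=0$ add up to $-u^!\dv t$.
Terms of both kinds vanish, and terms of neither kind are rational
equivalences on $\{t=u=0\}$.
\end{proof}

On a stack over $\A^1$, the letter $t$ will denote the coordinate of $\A^1$.

\begin{lm}
\label{homotopy}
Let $W\subset X\times\A^1$ be an open substack containing $X\times\{0,1\}$.
\begin{enumerate}
\item The maps $t^!,(t-1)^!\colon A^\circ_*W\to A^\circ_*X$ are equal.
\item If $H\colon W\to Y\times\A^1$ is a flat morphism over $\A^1$, with fibers
$H_0,H_1\colon X\to Y$, then $H_0^*=H_1^*$ on $A^\circ_*Y$.
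\end{enumerate}
\end{lm}

\begin{proof}
Extend a class on $W$ to $X\times\bP^1$.
For $V$ integral, $t^![V]-(t-1)^![V]$ is either zero or the divisor of
$t/(t-1)$ on $V$.
So the two classes in (i) agree on $X\times\bP^1$, and we push forward to $X$.
For (ii), apply (i) to $H^*pr^*\beta$, where $\beta\in A^\circ_*Y$.
\end{proof}

\begin{cor}
\label{twosurj}
Two surjections of vector bundles $\varphi,\psi\colon E\to F$ give the same
pullback $A^\circ_*F\to A^\circ_*E$.
\end{cor}

\begin{proof}
Take $H=(1-t)\varphi+t\psi$, over the open locus where this is surjective.
\end{proof}

\subsection{Generators and relations}

A \emph{triple} $(T,E,\alpha)$ of degree $j$ on $X$ consists of a projective
$X$-stack $T$, a vector bundle $E$ on $T$, and a class
$\alpha\in A^\circ_{j+\rk E}E$.

\begin{pr}
The group $A_jX$ is generated by symbols $[T,E,\alpha]$, one for each triple of
degree $j$, subject to additivity in $\alpha$ and to the relations
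\begin{equation}
\tag{R}
[S,E,\varphi^*\gamma]=[T,F,g_*\gamma].
\end{equation}
Here $g\colon S\to T$ is a morphism of projective $X$-stacks,
$\varphi\colon E\to g^*F$ is a surjection, and $\gamma\in A^\circ_*(g^*F)$.
\end{pr}

\begin{proof}
Let $G$ be the group so presented.
By (R) for $g$ an open and closed immersion, the symbols define compatible maps
$\widehat A_jT\to G$.
For $\varphi=1$, relation (R) says that $\iota\beta$ and $g_*\beta$ have the
same image for all $\beta\in\widehat A^g_jS$.
So the groups $\widehat B_jT$ map to zero, and we get a map $A_jX\to G$.
Conversely, the two evident maps $S\to S\amalg T$ show that
$g_*\beta-\iota\beta\in\widehat B_j(S\amalg T)$.
Hence (R) holds in $A_jX$, which gives the inverse map.
\end{proof}

Pushforward along a projective morphism $X\to Y$ regards a triple on $X$ as a
triple on $Y$. For $f\colon Y\to X$ flat, and for a function $t$ with zero
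locus $X_0$, put
\begin{gather*}
f^*[T,E,\alpha]=[T_Y,E_Y,f^*\alpha],\qquad
t^![T,E,\alpha]=[T_{X_0},E_{X_0},t^!\alpha],\\
[T,E,\alpha]\times[S,F,\beta]=[T\times S,E\times F,\alpha\times\beta].
\end{gather*}
These maps respect (R), are functorial, and commute with one another in fiber
squares, by the corresponding facts for $A^\circ_*$.
The natural map $A^\circ_*X\to\widehat A_*X\to A_*X$ is
$\alpha\mapsto[X,0,\alpha]$, and it commutes with all of them.

\subsection{Two exact sequences}
\label{excision}

\begin{lm}
\label{extend}
A triple $(T,E,\alpha)$ on an open substack $U\subset X$ extends to $X$.
\end{lm}

\begin{proof}
Coherent sheaves extend from open substacks \cite[Corollaire 15.5]{LMB}.
Write $T\subset{\mathbf P}(\cE)$, extend $\cE$ to $X$, and let $T'$ be the
closure of $T$. Extend $E$ to a coherent sheaf on $T'$.
The Grassmannian of its locally free quotients of rank $\rk E$ is projective
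over $T'$ and restricts to $T$ over $U$.
The universal quotient extends $E$, and $\alpha$ extends by (\ref{exc}).
\end{proof}

\begin{lm}
\label{change}
Let $(T,E,\alpha)$ and $(T,F,\beta)$ be triples, and let $H\subset T$ be closed.
Suppose that over $T\setminus H$ there is a surjection $\varphi\colon E\to F$
with $\alpha=\varphi^*\beta$. Then
$[T,E,\alpha]-[T,F,\beta]=[H,E\oplus F,\varepsilon]$ for some $\varepsilon$.
\end{lm}

\begin{proof}
Pull both classes back to $E\oplus F$. Over $T\setminus H$,
Corollary \ref{twosurj} gives
$pr_E^*\alpha=(\varphi\circ pr_E)^*\beta=pr_F^*\beta$.
Now apply (\ref{exc}) and (R).
\end{proof}

\begin{pr}
\label{exact}
The sequences \textup{(\ref{exc})} and \textup{(\ref{mv})} are exact for $A_*$.
\end{pr}

\begin{proof}
Let $U=X\setminus Z$, and write $\equiv$ for congruence modulo the image of
$A_*Z$. Restriction to $U$ kills this image.
We invert the induced map by sending a triple on $U$ to any extension.
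Take an instance of (R) on $U$, and arbitrary extensions
$(\bar S,\bar E,\alpha)$ and $(\bar T,\bar F,\beta)$ of its two sides.
Let $\Gamma\subset\bar S\times_X\bar T$ be the closure of the graph of $g$, with
projections $a$ and $b$, so that $\Gamma_U=S$.
Extend $\varphi^*\gamma$ to $\alpha'\in A^\circ_*(a^*\bar E)$ and $\gamma$ to
$\gamma'\in A^\circ_*(b^*\bar F)$. By (R) and Lemma \ref{change},
\begin{align*}
[\bar S,\bar E,\alpha]&\equiv[\bar S,\bar E,a_*\alpha']
=[\Gamma,a^*\bar E,\alpha']\\
&\equiv[\Gamma,b^*\bar F,\gamma']=[\bar T,\bar F,b_*\gamma']
\equiv[\bar T,\bar F,\beta].
\end{align*}
When $g$ and $\varphi$ are identities, this shows that the choice of extension
does not matter, and additivity follows.
In general it shows that (R) is respected.

For (\ref{mv}), let $Q$ be the cokernel of the first map.
Given a triple $(T,E,\alpha)$ on $X$, write $\alpha=\alpha_1+\alpha_2$ with
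$\alpha_i\in A^\circ_*E_{X_i}$, and send the triple to the class in $Q$ of
$([T_{X_i},E,\alpha_i])_{i=1,2}$.
This is independent of the decomposition, by (\ref{mv}) for $A^\circ_*$.
It respects (R), since a decomposition of $\gamma$ induces decompositions of
$\varphi^*\gamma$ and $g_*\gamma$.
The composite $A_*X\to Q\to A_*X$ is the identity by (R).
So is $Q\to A_*X\to Q$, because for a triple on $X_1$ we may take $\alpha_2=0$,
and likewise for $X_2$.
\end{proof}

This proves (iv).

\begin{rem}
\label{homotopyA}
Lemma \ref{homotopy} holds for $A_*$, with the same proof.
Classes extend to $X\times\bP^1$ by Lemma \ref{extend}, and for a generator
$[T,E,[V]]$ one uses the function $t/(t-1)$ on $V$.
\end{rem}

\subsection{Specialization}

This section applies to both $A^\circ_*$ and $A_*$.

\begin{defn}
A \emph{degeneration} of $X$ is a morphism $M\to X\times\A^1$ which is an
isomorphism over $X\times\Gm$. No flatness is required.
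Its special fiber is $M_0=\{t=0\}$.
A \emph{lift} of $\alpha\in A_jX$ is a class $\tilde\alpha\in A_{j+1}M$ which
restricts to $pr^*\alpha$ on $X\times\Gm$. We put
$$\sigma_M\alpha=t^!\tilde\alpha\in A_jM_0.$$
\end{defn}

By excision, lifts exist, and two lifts differ by a class from $M_0$.
Since $t^!$ kills such classes, $\sigma_M$ is well defined.
For $M=X\times\A^1$ it is the identity.

\begin{lm}
\label{spec}
Let $M'$ and $M$ be degenerations of $X'$ and $X$, and let $u\colon M'\to M$ be
a morphism over $\A^1$ which restricts to $g\times1$ over $\Gm$.
If $u$ is flat then $\sigma_{M'}g^*=u_0^*\sigma_M$.
If $u$ is projective then $u_{0*}\sigma_{M'}=\sigma_Mg_*$.
\end{lm}

\begin{proof}
The maps $u^*$ and $u_*$ take lifts to lifts and commute with $t^!$.
\end{proof}

\section{Homotopy invariance}

\subsection{A criterion}
\label{criterion}

Of the linear structure on a vector bundle stack we need only the zero section
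and affine combinations, so we retain only these.

\begin{defn}
A \emph{vector bundle stack} is a morphism $\pi\colon B\to X$, with a section
$s$ and an $X$-morphism $h\colon B\times_XB\times\A^1\to B$ whose fibers at $0$
and $1$ are the projections $p_1$ and $p_2$.
We require that smooth locally on $X$ there be a map of vector bundles
$d\colon F\to E$ and an isomorphism $B\simeq[E/F]$ under which, up to
2-isomorphism, $s$ is the zero section and $h(a,b,\tau)=(1-\tau)a+\tau b$.
The virtual rank is $\rk E-\rk F$.
\end{defn}

This includes vector bundles, and the stacks $h^1/h^0(K)$ of perfect complexes
$K$ of amplitude $[0,1]$ considered in \cite{K}.
(Corollary \ref{contract} will cover the formulation of \cite{BF}, in which only
scalar multiplication is given.)

\begin{lm}
\label{crit}
Let $\pi\colon B\to X$ be a vector bundle stack.
Suppose that for every flat $Y\to X$ the pullback $A_*Y\to A_*B_Y$ has a left
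inverse $\lambda_Y$, and that the $\lambda_Y$ commute with flat pullback in $Y$.
Then $\pi^*$ is bijective.
\end{lm}

\begin{proof}
The morphism $(h,\tau)\colon B\times_XB\times\A^1\to B\times\A^1$ is smooth,
since locally it is covered by a surjection of bundles $E\oplus E\to E$.
So $p_1^*=p_2^*$ by Remark \ref{homotopyA}.
Take $Y=B$, with $p_1$ as the structure map of $B_Y$. For $\beta\in A_*B$ we get
\[\beta=\lambda_Bp_1^*\beta=\lambda_Bp_2^*\beta=\pi^*\lambda_X\beta.\qedhere\]
\end{proof}

\subsection{Vector bundles}
\label{bundles}

\begin{pr}
\label{vb}
For a vector bundle $\pi\colon V\to X$, the map $\pi^*$ is bijective.
\end{pr}

\begin{proof}
Make $M=V\times\A^1$ a degeneration of $V$ by $(v,t)\mapsto(tv,t)$.
Given a triple $(T,E,\alpha)$ on $V$, let $T_0\subset T$ be the preimage of the
zero section. It is projective over $X$.
The special fiber of the degeneration $E\times_VM$ of $E$ is the vector bundle
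$E\oplus V$ on $T_0$. Using specialization on $A^\circ_*$, put
$$\lambda[T,E,\alpha]=[T_0,\,E\oplus V,\,\sigma_{E\times_VM}\alpha].$$
By Lemma \ref{spec}, this respects (R) and commutes with flat base change on $X$.

Now let $(T,E,\alpha)$ be a triple on $X$.
For its pullback to $V$, the degeneration above is $(E\oplus V)\times\A^1$, which
is flat over the trivial degeneration $E\times\A^1$. Lemma \ref{spec} and (R) give
$$\lambda\pi^*[T,E,\alpha]=[T,E\oplus V,pr_E^*\alpha]=[T,E,\alpha].$$
So Lemma \ref{crit} applies.
\end{proof}

\begin{cor}
\label{covered}
If a vector bundle stack $\pi\colon B\to X$ receives a flat $X$-morphism
$u\colon N\to B$ from a vector bundle, then $\pi^*$ is bijective.
\end{cor}

\begin{proof}
Apply Lemma \ref{crit} with $\lambda=((\pi u)^*)^{-1}u^*$.
\end{proof}

\subsection{Vector bundle stacks}
\label{stacks}

Let $B$ be a vector bundle stack on $X$.
The sheaf $\Omega_s$ of relative differentials of the zero section is coherent
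on $X$. Locally it is $\coker d^\vee$, because the base change of $s$ to $E$ is
$d\colon F\to E$.
Let $n(B)$ be the largest dimension of a fiber of $\Omega_s$, that is, the
maximum of $\dim\ker d(x)$. Put $n(B)=-1$ if $X$ is empty.

\begin{lm}
\label{degenerate}
Suppose $X$ is nonempty.
There exist a degeneration $M$ of $X$, projective over $X\times\A^1$, a vector
bundle stack $B'$ on $M$ with an $M$-morphism $B'\to B_M$ which is an
isomorphism away from $M_0$, and closed substacks $D$ and $X'$ covering $M_0$,
such that
\begin{enumerate}
\item $B'_D$ receives a smooth $D$-morphism from a vector bundle on $D$;
\item $n(B'_{X'})<n(B)$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $n=n(B)$, and let $Z\subset X$ be defined by the Fitting ideal
$\operatorname{Fitt}_{n-1}\Omega_s$.
Its points are those with $\dim\ker d(x)=n$.
Near such a point we may split off an acyclic summand of $d$ and assume
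$F=\cO^n$ and $E=\cO^m$. The ideal of $Z$ is then generated by the entries of
the matrix $d$.

Let $M$ be the blow-up of $X\times\A^1$ along $Z\times\{0\}$, with exceptional
divisor $D$. Near a point of $D$, choose an equation $g$ for $D$. Then
$$t=gt',\qquad d=gd',$$
where $t'$ and the entries of $d'$ generate the unit ideal.
Let $X'$ be the Cartier divisor $M_0-D$, with local equation $t'$.

Over $D$ we have $d=0$, so locally $B_D=E_D\times_DBF_D$.
Let $C\subset B_D$ be the scheme-theoretic image of the zero section.
Locally $C=\{0\}\times BF_D$. So on the atlas $E_M$ of $B_M$, with fiber
coordinates $x_i$, the ideal $J$ of $C$ is $(g,x_1,\dots,x_m)$. Define
$$B'=\Spec_{B_M}\cO[J/g],$$
the open part of the blow-up of $B_M$ along $C$ on which the ideal of $D$
generates $J$. Away from $D$ we have $B'=B_M$.
Near $D$, the pullback of $B'$ to $E_M$ is the vector bundle $E'$ with
coordinates $x_i/g$, and translation by $d$ lifts to translation by $d'$.
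So locally $B'=[E'/F]$, formed with the map $d'$.
A morphism to $B_M$ from a stack flat over $M$ has at most one lift to $B'$,
since $g$ is a nonzerodivisor on the source.
The maps $s$ and $h$ lift locally, hence globally.
Thus $B'$ is a vector bundle stack.

The morphism $B'_D\to C$ is an affine bundle: it is the complement of the
hyperplane $P(N_CB_D)$ in the exceptional divisor $P(N_CB_M)$.
The zero section $D\to C$ is smooth, being locally $D\to BF_D$.
So $N=D\times_CB'_D$ is smooth over $B'_D$.
It is an affine bundle on $D$ with a section, given by the zero section of $B'$,
and hence is a vector bundle. This proves (i).

At a point of $X'\cap D$ we have $t'=0$. So $d'\ne0$ there, and
$\dim\ker d'<n$. The other points of $X'$ lie over $X\setminus Z$.
This proves (ii).
\end{proof}

\begin{pr}
\label{vbs}
For every vector bundle stack $\pi\colon B\to X$, the map $\pi^*$ is bijective.
\end{pr}

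\begin{proof}
We induct on $n(B)$, starting from the empty stack.
Take $\pi'\colon B'\to M$ as in Lemma \ref{degenerate}.
Pullback along $\pi'$ is bijective over $D$ by Corollary \ref{covered}, and over
$X'$ and $D\cap X'$ by induction.
By the sequence (\ref{mv}) for $A_*$, the map
$\pi_0^{\prime*}\colon A_*M_0\to A_*B'_0$ is bijective.

Now $B'$ is a degeneration of $B$, and $q\colon M_0\to X$ is projective. Put
$$\lambda=q_*\,(\pi_0^{\prime*})^{-1}\,\sigma_{B'}\colon A_*B\to A_*X.$$
Lemma \ref{spec}, applied to $\pi'$ and to $M\to X\times\A^1$, gives
$\lambda\pi^*=q_*\sigma_M=1$.
For $Y\to X$ flat, the same argument applies to the base changes of $M$, $B'$,
$D$ and $X'$, and defines $\lambda_Y$.
Each of the three factors of $\lambda_Y$ commutes with flat pullback in $Y$.
So Lemma \ref{crit} applies.
\end{proof}

This proves (vi) and (x).

\section{Elementary consequences}

\subsection{Vanishing above the dimension}
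\label{bound}

\begin{lm}
\label{twists}
Let $V$ and $W_i$ be vector bundles on $X$, let $T\subset P(V)$ be closed, and
let $E=\bigoplus W_i(m_i)$ on $T$.
Every class $[T,E,\alpha]$ of degree $j>\dim X$ is zero.
\end{lm}

\begin{proof}
We induct on $\dim T-j$, for all $X$ at once.
If this number is negative then $\alpha=0$.
By Proposition \ref{vb} we may replace $X$ by the total space of $V^\vee$, which
raises $j$, $\dim X$ and $\dim T$ by the same amount.
Then $\cO(1)$ has a tautological section on $T$. Its zero locus $H$ is a
subbundle of corank one over the old $T$, so $\dim H=\dim T-1$.
Off $H$ we have $E\simeq W:=\bigoplus W_i$.
By (\ref{exc}) and Lemma \ref{change},
$$[T,E,\alpha]=[T,W,\beta]+[H,E\oplus W,\varepsilon]$$
for some $\beta$ and $\varepsilon$. The last term vanishes by induction.
By (R), the other is represented by the pushforward of $\beta$ to the bundle $W$
on $X$, which is zero because $j>\dim X$.
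\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(v)}]
By excision and noetherian induction, it is enough to show that a generator
$[T,E,\alpha]$ of degree $j>\dim X$ vanishes on some nonempty open substack of
$X_{\rm red}$.
Write $f\colon T\to X$, and choose $m$ so that $f^*W\to E(m)$ is surjective,
where $W=f_*(E(m))$.
Coherent sheaves on a reduced stack are generically locally free.
So we may assume that $W$ is a vector bundle, and that $T\subset P(V)$ for a
vector bundle $V$.
By (R) we may replace $E$ by $W(-m)$, and Lemma \ref{twists} applies.
\end{proof}

\subsection{Comparison with earlier groups}
\label{compare}

We prove (i)--(iii) for groups. Products are treated in section \ref{product}.

Over an algebraic space, pullback to a vector bundle $\pi\colon E\to T$ is
bijective on $A^\circ_*$ (\cite[Theorem 3.3]{F} and \cite[\S6.1]{EG}).
So if $X$ is an algebraic space, we may send $[T,E,\alpha]$ to the pushforward of
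$(\pi^*)^{-1}\alpha$ to $X$.
This respects (R), and by (R) it is inverse to $A^\circ_*X\to A_*X$.
This proves (i).

The same argument proves (ii), once $\pi^*$ is known to be bijective on
$A^\circ_*\otimes\Q$ when $T$ is Deligne--Mumford.
There is a finite surjection $T'\to T$ from a scheme
\cite[Th\'eor\`eme 16.6]{LMB}.
With rational coefficients, $A^\circ_*T$ is the coequalizer of
$A^\circ_*(T'\times_TT')\rightrightarrows A^\circ_*T'$.
Indeed, this holds for cycles, since two points of $T'$ with the same image come
from a point of $T'\times_TT'$, and a multiple of any rational equivalence on $T$
lifts to $T'$.
The same applies to $E$, so the claim follows from the case of schemes.

For any vector bundle $\pi\colon E\to X$, the two projections
$E\oplus E\to E$ give the same pullback on $A^\circ_*$, by
Corollary \ref{twosurj}. With (R), this yields
\begin{equation}
\label{taut}
\pi^*[X,E,\alpha]=[E,0,\alpha]\quad\text{in }A_*E.
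\end{equation}

Now let $G$ be a linear algebraic group, let $X\to BG$ be representable, and fix
$j$. We may assume $X$ connected.
There is a representation $V$ of $G$ such that $[V/G]$ contains an open variety
$U$ whose complement has codimension greater than $\dim X-j$
\cite[Remark 1.4]{T}.
For a bundle $E$ on $X$, put $E'=E\oplus V$ and $r=\rk E'$.
Then $E'$ contains the algebraic space $E\times_{BG}U$ as an open substack, with
complement of dimension less than $j+r$.
By excision, (v) and (i), the map $A^\circ_{j+r}E'\to A_{j+r}E'$ is bijective.
By (vi) and (\ref{taut}), so is $A^\circ_{j+r}E'\to A_jX$.
The bundles $E'$ are cofinal, so (iii) follows.
Taking $E=0$, we also see that pullback is an isomorphism
\begin{equation}
\label{approx}
A_jX\simeq A_{j+\dim V}(X\times_{BG}U).
\end{equation}

\subsection{Chern classes and projective bundles}
\label{chern}

\begin{defn}
Let $P$ and $Q$ be stacks over $X$.
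An \emph{operation} from $P$ to $Q$ over $X$ is a family of homomorphisms
$\theta\colon A_*P_S\to A_*Q_S$ of a fixed degree, one for each $S\to X$.
They must commute with flat pullback and projective pushforward along morphisms
$S'\to S$, and with $t^!$ for functions $t$ on $S$.
\end{defn}

Flat pullbacks, projective pushforwards, the maps $t^!$, and exterior product
with a fixed class are operations. So are sums and composites of operations, and
inverses of bijective ones.

\begin{lm}
\label{test}
Let $\theta$ be an operation from $X$ to $Q$ over $X$.
\begin{enumerate}
\item If $\theta[S]=0$ for all integral stacks $S$ over $X$, then $\theta=0$.
\item Suppose $X=BG$ for a smooth linear algebraic group $G$, and $Q\to BG$ is
representable. If $\theta[S]=0$ for all varieties $S$ over $BG$, then $\theta=0$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) A generator $[T,E,[S]]$ is the pushforward of the class $\xi\in A_*T$ with
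the same symbol. By (\ref{taut}), the pullback of $\xi$ to $E$ is the pushforward
of $[S]$. So $\theta\xi$ pulls back to zero on the vector bundle $Q_E\to Q_T$, and
$\theta\xi=0$ by (vi).

(ii) We have $\theta[U]=0$ for the varieties $U$ of section \ref{compare}.
So $\theta[BG]=0$, by (\ref{approx}) for $Q$.
Every morphism $S\to BG$ from an integral stack is flat of constant relative
dimension, as one sees on the atlas $\Spec k\to BG$.
Hence $\theta[S]$ is the pullback of $\theta[BG]$, and (i) applies.
\end{proof}

Let $\pi\colon E\to X$ be a vector bundle of rank $r>0$, with zero section $s$
and projectivization $p\colon P(E)\to X$. Define
\begin{gather*}
c_{\rm top}(E)=(\pi^*)^{-1}s_*,\qquad\zeta=c_{\rm top}(\cO(1)),\qquad
s_i(E)=p_*\zeta^{r-1+i}p^*,\\
1+c_1(E)+c_2(E)+\cdots=(1+s_1(E)+s_2(E)+\cdots)^{-1}.
\end{gather*}
These are operations, so they satisfy the projection and pullback formulas.
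On schemes they are the usual classes \cite[\S\S3.1--3.2 and Example 3.3.2]{F}.

A universal identity concerns bundles built from finitely many vector bundles or
flags of vector bundles. Its two sides are therefore operations over $BG$, where
$G$ is a product of parabolic subgroups of general linear groups.
By Lemma \ref{test}, it holds on stacks if it holds on schemes.
This proves (viii). In particular the classes commute, $s_0=1$, $s_i=0$ for
$i<0$, $c_r=c_{\rm top}$, $c_i=0$ for $i>r$, and the usual formulas hold for
exact sequences, duals and tensor products.

\begin{proof}[Proof of Theorem \ref{main} \textup{(vii)}]
If $\sum_{i\le m}\zeta^ip^*\alpha_i=0$ with $m<r$, then applying
$p_*\zeta^{r-1-m}$ gives $\alpha_m=0$. This proves uniqueness.
A line subbundle $L\subset E$ defines a section $\ell$ of $p$, and
$$\ell_*\alpha=\sum_{i=0}^{r-1}\zeta^ip^*\bigl(c_{r-1-i}(E/L)\alpha\bigr).$$
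Indeed, this holds for the fundamental class of a variety, because $\ell$ is the
zero scheme of a regular section of $p^*(E/L)\otimes\cO(1)$
\cite[Example 3.2.17]{F}. So it holds in general by Lemma \ref{test}.
Apply it over $P(E)$ to $L=\cO(-1)\subset p^*E$, for which $\ell$ is the diagonal
of $P(E)\times_XP(E)$. Pushing forward to the second factor gives
$$\beta=\sum_{i=0}^{r-1}\zeta^ip^*p_*\bigl(c_{r-1-i}(p^*E/L)\beta\bigr)$$
for every $\beta\in A_*P(E)$.
\end{proof}

\section{Intersection theory}

\subsection{The deformation space}

A \emph{map} $(a,b)\colon f'\to f$ from $f'\colon X'\to Y'$ to $f\colon X\to Y$
is a 2-commutative square with sides $a\colon X'\to X$ and $b\colon Y'\to Y$.
We call it smooth, or surjective, if both $a$ and $b$ are.
A \emph{chart} of $f$ is a smooth surjective map $i\to f$ from a closed immersion
of affine schemes $i\colon U\to V$.
To find one, take affine atlases $V_0\to Y$ and $U\to X\times_YV_0$, and embed
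$U$ in some $V_0\times\A^n$.
A representable, locally separated $f$ is l.c.i.\ of codimension $c$ when $i$ is
a regular immersion of codimension $c+\dim(V/Y)-\dim(U/X)$. As usual, this does
not depend on the chart and is stable under composition.

Call a stack $S$ over $\A^1$ \emph{admissible} if $t$ is a nonzerodivisor on it.
For such $S$, let $\cM_f(S)$ be the groupoid of maps $(S_0\to S)\to f$.
The assignment $f\mapsto\cM_f$ is functorial and preserves fiber products.

\begin{pr}
\label{deform}
Let $f\colon X\to Y$ and $f'$ be representable and locally separated.
\begin{enumerate}
\item $\cM_f$ is represented by an admissible stack $M_f$, which is a
degeneration of $Y$.
\item A smooth map $f'\to f$ induces a smooth morphism $M_{f'}\to M_f$.
\item If $f$ is l.c.i.\ of codimension $c$, then $N_f:=(M_f)_0$ is a vector
bundle stack of virtual rank $c$ on $X$.
The morphism $z\colon X\times\A^1=M_{1_X}\to M_f$ and its special fiber
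$z_0\colon X\to N_f$ are l.c.i.\ of codimension $c$.
\item If $f'$ is the base change of $f$ along $Y'\to Y$, and both are l.c.i.\ of
codimension $c$, then $M_{f'}=M_f\times_YY'$.
\end{enumerate}
\end{pr}

\begin{proof}
For a closed immersion with ideal $I$, take $M_f=\Spec_Y\cO_Y[t,I/t]$.
Its special fiber is the normal cone.
For an immersion, use the closure $\bar X$, and delete the part of the special
fiber over $\bar X\setminus X$.
A smooth map $f'\to f$ between immersions of algebraic spaces has, \'etale
locally along $X'$, the form
$X'=X\times\A^a\times\{0\}\subset Y'=Y\times\A^a\times\A^b$.
Then $M_{f'}=M_f\times\A^a\times\A^b$, with the last $b$ coordinates divided by
$t$. So in this case $M_{f'}\to M_f$ is smooth, and it is surjective if $f'\to f$
is.

In general choose a chart $i\colon U\to V$.
Since the diagonal of $f$ is an immersion, so is
$i_1=i\times_fi\colon U\times_XU\to V\times_YV$.
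Thus $M_{i_1}\rightrightarrows M_i$ is a smooth groupoid of separated algebraic
spaces. Let $M_f$ be its quotient.
As $\cM_{i_1}=\cM_i\times_{\cM_f}\cM_i$, the functor $M_f(S)\to\cM_f(S)$ is fully
faithful.
Conversely, let $S$ be an admissible scheme, write $j\colon S_0\to S$, and let a
map $j\to f$ be given. Then $j\times_fi$ is an immersion, and
$M_{j\times_fi}\to M_j$ is a smooth cover.
Pulling it back along the tautological morphism $S\to M_j$, we get a smooth cover
of $S$ on which the given object lifts to $M_i$.
So $M_f$ represents $\cM_f$. Over $\Gm$ we have $S_0=\emptyset$, so there
$M_f=Y\times\Gm$. This proves (i).
For (ii), let $i'$ be a chart of $f'$. Then $i\amalg i'$ is a chart of $f$, so the
atlas $M_{i'}$ of $M_{f'}$ is smooth over $M_f$.

In (iii), $N_f$ is presented by the groupoid of normal bundles
$N_{i_1}\rightrightarrows N_i$, which lies over $U\times_XU\rightrightarrows U$.
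Its structure maps are linear, and its source and target maps are surjective on
fibers. So $N_f\times_XN_f$ is presented by the direct sums, and the zero sections
and affine combinations descend to $N_f$.
Likewise $N_f\times_XU$ is presented by $N_{i_1}|_U\rightrightarrows N_i$.
This is a groupoid in vector bundles on $U$, so its quotient is $[N_i/F]$, where
$F$ is the kernel of the source map and acts through the target map.
With $e=\dim(V/Y)-\dim(U/X)$, the ranks of $N_i$ and $N_{i_1}$ are $c+e$ and
$c+2e$, so the virtual rank is $c$.

If $U$ is locally cut out by a regular sequence $x_1,\dots,x_m$, then
\begin{equation}
\label{equations}
M_i=\{x_1=ty_1,\ \dots,\ x_m=ty_m\}\subset V\times\A^1\times\A^m.
\end{equation}
The $y_a$ form a regular sequence cutting out $U\times\A^1$ in $M_i$, and also
$U$ in $N_i$. These two immersions are charts of $z$ and $z_0$.
Moreover $z$ is representable and locally separated, because its composite
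$f\times1$ with $M_f\to Y\times\A^1$ is. This proves (iii).

In (iv), the base change $i'=i\times_ff'$ of $i$ is regular of codimension $m$,
so the $x_a$ remain a regular sequence.
By (\ref{equations}), $M_{i'}\to M_i\times_YY'$ is an isomorphism.
It is the base change of $M_{f'}\to M_f\times_YY'$ along the atlas $M_i\to M_f$.
\end{proof}

\subsection{Gysin maps}

Let $f\colon X\to Y$ be l.c.i.\ of codimension $c$, let $Y'\to Y$ be arbitrary,
and put $X'=X\times_YY'$.
Then $M=M_f\times_YY'$ is a degeneration of $Y'$ whose special fiber is a vector
bundle stack $\pi\colon N_f\times_XX'\to X'$. By Proposition \ref{vbs} we may define
$$f^!=(\pi^*)^{-1}\sigma_M\colon A_jY'\to A_{j-c}X'.$$
The next proposition proves (ix) and (xi).

\begin{pr}
\label{gysin}
Let $f\colon X\to Y$, $f'$ and $g\colon Y\to Z$ be l.c.i.
The following hold for the refined maps just defined.
\begin{enumerate}
\item $f^!$ commutes with every operation over $Y$. In particular it commutes
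with flat pullback, projective pushforward, the maps $t^!$, exterior products,
and other Gysin maps.
\item If $(a,b)\colon f'\to f$ is smooth, then $f^{\prime!}b^*=a^*f^!$.
\item If $f'$ is a base change of $f$ of the same codimension, then
$f^{\prime!}=f^!$.
\item $(gf)^!=f^!g^!$.
\end{enumerate}
\end{pr}

\begin{proof}
An operation $\theta$ takes a lift $\tilde\alpha$ of $\alpha$ to a lift of
$\theta\alpha$. So
$$\pi^*f^!\theta\alpha=t^!\theta\tilde\alpha=\theta t^!\tilde\alpha
=\theta\pi^*f^!\alpha=\pi^*\theta f^!\alpha.$$
The first three cases listed in (i) now say that Gysin maps are themselves
operations, which gives the last case.
Part (ii) follows from Proposition \ref{deform} (ii) and Lemma \ref{spec}, and
part (iii) from Proposition \ref{deform} (iv).

For (iv), consider the l.c.i.\ morphism
$$w=z\circ(f\times1)\colon X\times\A^1\to Y\times\A^1\to M_g.$$
Its restrictions over $\Gm$ and over $0$ are $gf\times1$ and $z_0f$, both of the
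same codimension as $w$.
Given $Z'\to Z$ and $\alpha\in A_*Z'$, choose a lift $\tilde\alpha$ to
$M_g\times_ZZ'$. By (i) and (iii), $w^!\tilde\alpha$ is a lift of $(gf)^!\alpha$ to
the trivial degeneration $(X\times_ZZ')\times\A^1$. Therefore
$$(gf)^!\alpha=t^!w^!\tilde\alpha=w^!t^!\tilde\alpha
=(z_0f)^!\pi^*g^!\alpha=f^!g^!\alpha,$$
where $\pi\colon N_g\to Y$ is the projection. The last step is (ii) for
$(1,\pi)\colon z_0f\to f$.
\end{proof}

\begin{rem}
\label{cone}
For $V\subset Y$ integral and closed, a chart shows that $M_{f_V}$ is the closure
of $V\times\Gm$ in $M_f$. So $[M_{f_V}]$ is a lift of $[V]$, and $\pi^*f^![V]$ is
the class of the special fiber of $M_{f_V}$.
For a regular local immersion of Deligne--Mumford stacks there are \'etale charts.
They identify $N_f$ with the normal bundle, and this special fiber with the normal
cone of $f^{-1}V\to V$.
Thus $f^!$ is given on cycles by the defining formula of \cite[\S6.1]{F} and
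\cite{V}.
\end{rem}

The Gysin maps show that (x) needs nothing beyond scalar multiplication.

\begin{cor}
\label{contract}
Let $\pi\colon B\to X$ be smooth, with a section $s$ and an $X$-morphism
$m\colon B\times\A^1\to B$ such that $m_0\simeq s\pi$ and $m_1\simeq1_B$.
Then $\pi^*$ is bijective.
\end{cor}

\begin{proof}
We use Proposition \ref{gysin}. By (ii), $s^!\pi^*=1$.
The graph $\Gamma\colon B\times\A^1\to B\times_XB\times\A^1$ of $m$ and its fibers
$\Gamma_0$, $\Gamma_1$ are sections of smooth morphisms, hence l.c.i.
For $\beta\in A_*B$, apply Remark \ref{homotopyA} to $\Gamma^!pr^*p_2^*\beta$.
With (i) and (iii), it gives $\Gamma_0^!p_2^*\beta=\Gamma_1^!p_2^*\beta$.
By (ii) for $(\pi,p_2)\colon\Gamma_0\to s$ and $(1,p_2)\colon\Gamma_1\to1_B$, this
reads $\pi^*s^!\beta=\beta$.
\end{proof}

\subsection{The intersection product}
\label{product}

Let $X$ be smooth, with diagonal $\Delta$, and put
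$$\alpha\cdot\beta=\Delta^!(\alpha\times\beta).$$
By Proposition \ref{gysin} (i), (iii) and (iv), both $(\alpha\cdot\beta)\cdot\gamma$
and $\alpha\cdot(\beta\cdot\gamma)$ are the Gysin pullback of
$\alpha\times\beta\times\gamma$ along $X\to X^3$.
Now apply Proposition \ref{gysin} (ii) three times.
The interchange of the factors of $X\times X$ gives commutativity.
The map $(1,p_1)\colon\Delta\to1_X$ shows that $[X]$ is a unit.
For $a\colon X'\to X$ smooth, the map $(a,a\times a)$ between the diagonals shows
that $a^*$ is a ring homomorphism.

The products on smooth algebraic spaces and Deligne--Mumford stacks
\cite{F,EG,V} are defined by the same formula.
So by Remark \ref{cone} the isomorphisms (i) and (ii) of Theorem \ref{main} respect
products.
For a smooth quotient stack $X$, the product on $\widehat A_*X$ is by definition
that of the algebraic spaces $X\times_{BG}U$ \cite{EG}.
The pullbacks (\ref{approx}) are multiplicative, so the isomorphism (iii) respects
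products too. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AP} D. Aranha and P. Pstr\k{a}gowski,
\emph{The intrinsic normal cone for Artin stacks}, arXiv:1909.07478.

\bibitem{BS} Y. Bae and J. Schmitt,
\emph{Chow rings of stacks of prestable curves I}, arXiv:2012.09887.

\bibitem{BF} K. Behrend and B. Fantechi,
\emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem{CI} A. Cela and A. Iribar L\'opez,
\emph{Bivariant Chow groups of algebraic stacks}, arXiv:2612.26845.

\bibitem{EG} D. Edidin and W. Graham,
\emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem{ES} G. Ellingsrud and S. A. Str\o mme,
\emph{Towards the Chow ring of the Hilbert scheme of $\bP^2$},
J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{G} H. Gillet,
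\emph{Intersection theory on algebraic stacks and $Q$-varieties},
J. Pure Appl. Algebra 34 (1984), 193--240.

\bibitem{HKR} J. Hekking, A. A. Khan and D. Rydh,
\emph{Deformation to the normal bundle and blow-ups via derived Weil
restrictions}, arXiv:2511.19412.

\bibitem{HL} Y. Hu and J. Li,
\emph{Derived resolution property for stacks, Euler classes and applications},
arXiv:1009.5109.

\bibitem{Ka} K. Kato,
\emph{Milnor $K$-theory and the Chow group of zero cycles},
Contemp. Math. 55, Part I (1986), 241--253.

\bibitem{Kh} A. A. Khan, \emph{Intersection theory on derived stacks},
arXiv:1909.01332, version of November 2026.

\bibitem{K} A. Kresch, \emph{Cycle groups for Artin stacks},
Invent. Math. 138 (1999), 495--536.
Our references follow the numbering of the preprint of October 1998,
arXiv:math/9810166.

\bibitem{K2} A. Kresch,
\emph{Canonical rational equivalence of intersections of divisors},
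Invent. Math. 136 (1999), 483--496.

\bibitem{LMB} G. Laumon and L. Moret-Bailly,
\emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{M} C. Manolache, \emph{Virtual pull-backs},
J. Algebraic Geom. 21 (2012), 201--245.

\bibitem{T} B. Totaro, \emph{The Chow ring of a classifying space},
Proc. Sympos. Pure Math. 67 (1999), 249--281.

\bibitem{V} A. Vistoli,
\emph{Intersection theory on algebraic stacks and on their moduli spaces},
Invent. Math. 97 (1989), 613--670.

\end{thebibliography}
\end{document}
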